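\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of local regularity with anisotropic weights]{A short proof of local regularity for elliptic and parabolic equations with anisotropic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimates of Miao and Zhao for $p$-Laplace and fast diffusion equations with weights $|x'|^{a}|x|^{b}$. It uses two test functions in one fixed ball, together with the unweighted Sobolev and Poincar\'e inequalities in $W^{1,1}$. It needs no Muckenhoupt theory, no weighted Poincar\'e inequality and no De Giorgi or Moser iteration. The elliptic theorem is proved in full, for a larger range of exponents. The parabolic theorem is proved under one further inequality between the exponents, and an example shows that it is false without this inequality.
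\end{abstract}

\maketitle

\section{Introduction and main results}

Miao and Zhao \cite{MZ} studied the behavior at the origin of solutions to two nonlinear equations with weights $|x'|^{a}|x|^{b}$, where $x=(x',x_{n})\in\mathbb{R}^{n-1}\times\mathbb{R}$. Our purpose is to prove their estimates by a much shorter argument, which rests on two observations. First, since the weights are homogeneous, a qualitative bound on level sets in the unit ball is enough. To get it we may discard a set of small measure and use the unweighted Poincar\'e inequality on what remains. Second, if the solution is truncated along paraboloids instead of constants, the truncations already have compact support. A single differential inequality then turns the bound in measure into a pointwise bound.

\subsection{The elliptic problem}
Let $n\geq2$, $p>1$ and $w=|x'|^{\theta_{1}}|x|^{\theta_{2}}$. Write $B_{R}=B_{R}(0)$ and $B=B_{1}$. We consider
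\begin{align}\label{E}
\dv(Aw|\nabla u|^{p-2}\nabla u)=0,\qquad 0\leq u\leq\overline{M}\qquad\text{in }B,
\end{align}
where $A(x)$ is a measurable symmetric matrix with eigenvalues in $[\lambda^{-1},\lambda]$.

H\"older estimates for equations with Muckenhoupt weights go back to Fabes, Kenig and Serapioni \cite{FKS} for $p=2$. The theory for general $p$ is developed in \cite{HKM}. The proof in \cite{MZ} verifies that $w$ is an $A_{q}$-weight and deduces a weighted Poincar\'e inequality from \cite{HKM}. It takes a weighted Sobolev inequality from Li and Yan \cite{LY}, and then carries out the iterations of De Giorgi \cite{DG}. The extensions \cite{MZ2,MZ3} also rely on Muckenhoupt theory. The quickest earlier route that we know is to check the $A_{p}$ condition and appeal to \cite[Chapters 6 and 15]{HKM}. This moves the work into the theory of $A_{p}$-weights and Moser's Harnack inequality. None of these results is used below.

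As in \cite{HKM}, $W^{1,p}(B,w)$ and $W^{1,p}_{0}(B,w)$ are the completions of the smooth functions of finite norm and of $C_{0}^{\infty}(B)$, for the norm $\|u\|_{L^{p}(B,w)}+\|\nabla u\|_{L^{p}(B,w)}$. A weak solution of \eqref{E} is a function $u\in W^{1,p}(B,w)$ that satisfies the equation when tested against $W_{0}^{1,p}(B,w)$. All suprema, infima and oscillations are essential ones. For pointwise statements, $u(x)$ is the upper limit of the averages of $u$ over $B_{\rho}(x)$ as $\rho\to0$. Set
\begin{align*}
\mathcal{I}=\{(a,b):\min\{a,a+b\}>1-n\}.
\end{align*}

\begin{theorem}\label{T1}
Let $(\theta_{1},\theta_{2})\in\mathcal{I}$ and $\theta_{1}<(n-1)(p-1)$. There are $\alpha\in(0,1)$ and $C>0$, depending only on $n,p,\theta_{1},\theta_{2},\lambda$, such that every weak solution of \eqref{E} satisfies
\begin{align*}
|u(x)-u(0)|\leq C\overline{M}|x|^{\alpha}\qquad\text{for all }x\in B_{1/2}.
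\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{MZ}, which assumes $(\theta_{1},\theta_{2})\in(\mathcal{A}\cup\mathcal{B})\cap(\mathcal{C}_{q}\cup\mathcal{D}_{q})\cap\mathcal{F}$ and $1<q<p<n+\theta_{1}+\theta_{2}$. Indeed, in the notation of that paper $(\mathcal{A}\cup\mathcal{B})\cap\mathcal{F}=\mathcal{I}$, and both $\mathcal{C}_{q}$ and $\mathcal{D}_{q}$ require $\theta_{1}<(n-1)(q-1)$. Our proof also covers the more general operators of \cite[Remark 1.3]{MZ}.
\end{remark}

For a radial weight we recover \cite[Theorem 1.4]{MZ}.

\begin{theorem}\label{T2}
If $\theta_{1}=0$ and $\theta_{2}>1-n$, then $\alpha$ and $C$ in Theorem \ref{T1} can be chosen so that $|u(x)-u(y)|\leq C\overline{M}|x-y|^{\alpha}$ for all $x,y\in B_{1/2}$.
\end{theorem}

\subsection{The parabolic problem}
Let $p\geq1$, $w_{1}=|x'|^{\theta_{1}}|x|^{\theta_{2}}$, $w_{2}=|x'|^{\theta_{3}}|x|^{\theta_{4}}$ and $Q=B\times(-1,0)$. With $A$ as before, we consider
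\begin{align}\label{P}
w_{1}\partial_{t}u^{p}-\dv(Aw_{2}\nabla u)=0,\qquad 0<\overline{m}\leq u\leq\overline{M}\qquad\text{in }Q.
\end{align}
For $p=1$, equations with two weights were studied under Muckenhoupt-type conditions by Guti\'errez and Wheeden \cite{GW}. The proof in \cite{MZ} needs, besides the tools listed above, an induction over short time intervals to propagate measure estimates. Here one logarithmic estimate covers the whole interval.

Following \cite{MZ}, a weak solution has $u\in L^{2}(-1,0;W^{1,2}(B,w_{2}))$ and satisfies
\begin{align*}
\int_{t_{1}}^{t_{2}}\!\int_{B}(w_{1}\varphi\,\partial_{t}u^{p}+w_{2}A\nabla u\cdot\nabla\varphi)\,dxdt=0
\end{align*}
for $-1\leq t_{1}<t_{2}\leq0$ and all $C^{1}$ functions $\varphi$ vanishing near $\partial B\times[-1,0]$. For this to make sense, $w_{1}\partial_{t}u$ is integrable on $B_{R}\times(-1,0)$ for each $R<1$. The value $u(x,t)$ is the upper limit of the averages over $B_{\rho}(x)\times(t-\rho,t)$. Our conditions on the exponents are
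\begin{gather}
(\theta_{1},\theta_{2}),(\theta_{3},\theta_{4})\in\mathcal{I},\qquad\theta_{3}<n-1,\qquad\beta:=2+\theta_{1}+\theta_{2}-\theta_{3}-\theta_{4}>0,\label{H1}\\
\theta_{3}<\theta_{1}+2.\label{H2}
\end{gather}

\begin{theorem}\label{T3}
Assume \eqref{H1} and \eqref{H2}. There are $\alpha\in(0,1)$ and $C>0$, depending only on $n,p,\lambda,\overline{m},\overline{M}$ and the $\theta_{i}$, such that for every weak solution of \eqref{P} and every $t_{0}\in(-1/4,0)$,
\begin{align}\label{PE}
|u(x,t)-u(0,t_{0})|\leq C\big(|x|+|t-t_{0}|^{1/\beta}\big)^{\alpha}\qquad\text{in }B_{1/2}\times(-1/4,t_{0}].
\end{align}
\end{theorem}

\begin{prop}\label{CE}
Assume \eqref{H1} and $\theta_{3}\geq\theta_{1}+2$. Let $p=1$, $A=I$ and $\overline{m}<\overline{M}$. Then there are no constants $C,\alpha>0$ for which \eqref{PE} holds for all weak solutions of \eqref{P}.
\end{prop}

\begin{remark}
The hypotheses of \cite[Theorem 1.6]{MZ} give $\theta_{1},\theta_{3}>1-n$, $\theta_{1}<n-1$, $\theta_{3}+\theta_{4}=2$, and $(\theta_{1},\theta_{2})=\kappa(\theta_{3},\theta_{4})$ with $\kappa\geq1$. Hence they imply \eqref{H1}, with $\beta=\theta_{1}+\theta_{2}$. They imply \eqref{H2} when $\theta_{3}>0$, but not in general: they allow
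\begin{align*}
n=8,\qquad q=7/4,\qquad(\theta_{1},\theta_{2},\theta_{3},\theta_{4})=(-6,10,-3,5).
\end{align*}
So that theorem is false as stated. (The proof of \cite[Lemma 4.3]{MZ} bounds $w_{1}/w_{2}$ from above, which requires $\theta_{3}\leq\theta_{1}$.) Theorem \ref{T3} proves it whenever \eqref{H2} holds, and Proposition \ref{CE} refutes it, with $p=1$, for all the remaining exponents $\theta_{i}$. We make no claim when $p>1$ and \eqref{H2} fails.
\end{remark}

The case $\theta_{4}=2$ of the last statement is \cite[Theorem 1.9]{MZ}.

\begin{theorem}\label{T4}
If $\theta_{1}=\theta_{3}=0$ and $\theta_{2}\geq\theta_{4}>1-n$, then $\alpha$ and $C$ in Theorem \ref{T3} can be chosen so that
\begin{align*}
|u(x,t)-u(y,s)|\leq C\big(|x-y|+|t-s|^{1/\beta}\big)^{\alpha}
\end{align*}
for all $(x,t),(y,s)\in B_{1/2}\times(-1/4,0)$.
\end{theorem}

The individual devices in the proof are not new; our contribution is the way they are combined. The logarithmic test functions are Moser's \cite{M60,M64}, and their use to spread positivity in time is in the spirit of Kruzhkov \cite{K}; see also \cite{GI}. Lemma \ref{ODE} is a form of \cite[Chapter 2, Lemma 5.1]{LU}. Tilli \cite{T} proved De Giorgi's theorem with a differential inequality in place of the iteration, and truncation along nonconstant barriers appears, for example, in \cite{CCV}. Passing from a Hardy inequality to a weighted Sobolev inequality through the classical one is also a familiar step; see for instance \cite{TTV}.

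Section \ref{S2} derives the inequalities we need. Section \ref{S3} treats the elliptic problem, and Section \ref{S4} treats the parabolic problem and the counterexample.

\section{Weighted Sobolev and isoperimetric inequalities from the unweighted ones}\label{S2}

Put $\chi=n/(n-1)\leq2$. We quote two classical inequalities:
\begin{align}\label{classical}
\|h\|_{L^{\chi}(\mathbb{R}^{n})}\leq C(n)\int_{\mathbb{R}^{n}}|\nabla h|\,dx,\qquad\int_{D}|h-h_{D}|\,dx\leq C(D)\int_{D}|\nabla h|\,dx.
\end{align}
In the first, $h$ is Lipschitz with compact support. In the second, $D$ is an annulus, $h\in W^{1,1}(D)$, and $h_{D}$ is the average of $h$. From now on
\begin{align*}
\eta(x)=1-|x|^{2},
\end{align*}
$|E|$ is Lebesgue measure, and spatial integrals with no stated domain are over $B$. Since $|x|^{b}$ lies between $1$ and $|x'|^{b}$ in $B$, we have
\begin{align}\label{size}
|x'|^{\max\{a,a+b\}}\leq|x'|^{a}|x|^{b}\leq|x'|^{\min\{a,a+b\}}\qquad\text{in }B.
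\end{align}
In particular, a weight with exponents in $\mathcal{I}$ is integrable and at most $|x'|^{1-n}$.

We begin with a Hardy inequality.

\begin{lemma}\label{Hardy}
Let $\omega=|x'|^{a}|x|^{b}$ with $(a,b)\in\mathcal{I}$, and let $j\in\{1,2\}$. For $g\in C_{0}^{\infty}(B)$,
\begin{align*}
\int|g|^{j}\omega\,dx\leq C\int|x'|^{j}|\nabla g|^{j}\omega\,dx.
\end{align*}
\end{lemma}

\begin{proof}
Let $d=n-1+\min\{a,a+b\}>0$ and $X=(\omega x',0)$. Where $x'\neq0$,
\begin{align*}
\dv X=\big(n-1+a+b|x'|^{2}|x|^{-2}\big)\omega\geq d\,\omega.
\end{align*}
By \eqref{size}, the flux of $|g|^{j}X$ through $\{|x'|=\rho\}$ is $O(\rho^{d})$. The divergence theorem therefore gives $d\int|g|^{j}\omega\leq j\int|g|^{j-1}|x'||\nabla g|\,\omega$. For $j=2$, apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma trades a small gain in the power of $|x'|$ against an arbitrarily large loss.

\begin{lemma}\label{Interp}
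Let $0\leq W\leq2|x'|^{1-n}$ and $\sigma,K>0$. There is $r=r(n,\sigma,K)>1$ such that, for every measurable $f\geq0$ on $B$ or on $Q$,
\begin{align*}
\|f\|_{L^{r}(W)}\leq2\big\||x'|^{-\sigma}f\big\|_{L^{1}(W)}+2\big\||x'|^{K}f\big\|_{L^{\chi}}.
\end{align*}
\end{lemma}

\begin{proof}
Take $s\in(0,1)$ so small that $(n-1+K\chi)s\leq\sigma(1-s)$, and let $r=1-s+\chi s$. Then $W^{s}\leq2|x'|^{K\chi s-\sigma(1-s)}$, so
\begin{align*}
f^{r}W\leq2\big(|x'|^{-\sigma}fW\big)^{1-s}\big(|x'|^{K}f\big)^{\chi s}.
\end{align*}
Integrate and use H\"older's inequality with exponents $1/(1-s)$ and $1/s$.
\end{proof}

\begin{prop}\label{Sob}
If $(\theta_{1},\theta_{2})\in\mathcal{I}$, there are $r>1$ and $C$, depending only on $n,\theta_{1},\theta_{2}$, such that
\begin{align*}
\|g\|_{L^{r}(B,w)}\leq C\int|\nabla g|\,w\,dx\qquad\text{for all }g\in W_{0}^{1,p}(B,w).
\end{align*}
\end{prop}

\begin{proof}
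By density, let $g\in C_{0}^{\infty}(B)$. Choose $\sigma\in(0,1)$ with $(\theta_{1}-\sigma,\theta_{2})\in\mathcal{I}$. By \eqref{size}, choose $K\geq1$ with $|x'|^{K-1}\leq w$. Lemma \ref{Hardy} gives
\begin{align*}
\int|g|w\leq\int|x'|^{-\sigma}|g|w\leq C\int|\nabla g|w.
\end{align*}
Since $|\nabla(|x'|^{K}g)|\leq(|\nabla g|+K|g|)w$, \eqref{classical} then gives $\||x'|^{K}g\|_{L^{\chi}}\leq C\int|\nabla g|w$. Apply Lemma \ref{Interp} to $f=|g|$.
\end{proof}

In place of a weighted Poincar\'e inequality we use an isoperimetric inequality with an error term.

\begin{lemma}\label{Iso}
Let $p>1$, $(\theta_{1},\theta_{2})\in\mathcal{I}$ and $\theta_{1}<(n-1)(p-1)$. For each $\tau>0$ there is $C_{\tau}=C(\tau,n,p,\theta_{1},\theta_{2})$ such that, for $z\in W^{1,p}(B,w)$ and $k<l$,
\begin{align*}
|\{z\leq k\}|\,|\{z\geq l\}|\leq\tau+\frac{C_{\tau}}{l-k}\|\eta\nabla z\|_{L^{p}(B,w)}.
\end{align*}
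\end{lemma}

\begin{proof}
Choose an annulus $D=\{\rho<|x|<1-\rho\}$ with $|B|\,|B\setminus D|\leq\tau$. On $D$, the function $\eta$ is bounded away from zero and $w^{-1/(p-1)}$ is integrable. Hence \eqref{classical} and H\"older's inequality give
\begin{align*}
\int_{D}|z-z_{D}|\,dx\leq C(D)\int_{D}|\nabla z|\,dx\leq C_{\tau}'\|\eta\nabla z\|_{L^{p}(B,w)}.
\end{align*}
On at least one of the two level sets we have $|z-z_{D}|\geq(l-k)/2$. That set has measure at most $|B\setminus D|+2C_{\tau}'(l-k)^{-1}\|\eta\nabla z\|_{L^{p}(B,w)}$, and the other has measure at most $|B|$.
\end{proof}

\section{Regularity in the elliptic case}\label{S3}

The following fact takes the place of De Giorgi's iteration.

\begin{lemma}\label{ODE}
Let $\mu$ be a finite measure, $v$ a bounded measurable function, and $m(k)=\mu(\{v>k\})$. Suppose that for some $C_{0},\delta>0$,
\begin{align*}
\int(v-k)^{+}d\mu\leq C_{0}\,m(k)^{1+\delta}\qquad\text{for all }k>0.
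\end{align*}
Then $v\leq(1+\delta^{-1})C_{0}\,m(0)^{\delta}$ holds $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
The function $y(k)=\int(v-k)^{+}d\mu$ is Lipschitz, $y'=-m$ almost everywhere, and $y(0)\leq C_{0}m(0)^{1+\delta}$. Let $\gamma=\delta/(1+\delta)$. As long as $y>0$, the hypothesis gives $(y^{\gamma})'\leq-\gamma C_{0}^{\gamma-1}$. So $y$ vanishes no later than $k=\gamma^{-1}C_{0}^{1-\gamma}y(0)^{\gamma}\leq\gamma^{-1}C_{0}m(0)^{\delta}$.
\end{proof}

For the rest of this section the exponents are as in Theorem \ref{T1}, $d\mu=w\,dx$, and constants depend only on $n,p,\theta_{1},\theta_{2},\lambda$. We work with all equations
\begin{align}\label{G}
\dv\mathcal{G}(x,\nabla u)=0,\qquad\mathcal{G}(x,\xi)\cdot\xi\geq\lambda^{-1}w|\xi|^{p},\qquad|\mathcal{G}(x,\xi)|\leq\lambda w|\xi|^{p-1}.
\end{align}
This class contains \eqref{E}. Since $w$ is homogeneous, the class is preserved, with the same $\lambda$, when $u$ is replaced by $a+bu(R\,\cdot)$ with $b\neq0$ and $0<R\leq1$.

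\begin{prop}\label{GrowthE}
There is $c\in(0,1/2)$ with the following property. If $u$ solves \eqref{G} in $B$, $0\leq u\leq1$ and $|\{u\geq1/2\}|\geq|B|/2$, then $u\geq c$ in $B_{1/2}$.
\end{prop}

\begin{proof}
Let $0<\varepsilon<1/4$. The constants below do not depend on $\varepsilon$.

\noindent{\bf Step 1.} \emph{The set $\{u<\varepsilon\}$ is small.} Put $z=-\log(u+\varepsilon)$ and test \eqref{G} with $\eta^{p}(u+\varepsilon)^{1-p}$. Since $|\nabla\eta|\leq2$, we get
\begin{align*}
(p-1)\int|\eta\nabla z|^{p}d\mu\leq2p\lambda^{2}\int|\eta\nabla z|^{p-1}d\mu,
\end{align*}
so $\|\eta\nabla z\|_{L^{p}(B,w)}\leq C$ by H\"older's inequality. We have $z\leq\log2$ on $\{u\geq1/2\}$ and $z\geq\log\frac{1}{2\varepsilon}$ on $\{u<\varepsilon\}$. By Lemma \ref{Iso}, for every $\tau>0$,
\begin{align*}
\frac{|B|}{2}\,|\{u<\varepsilon\}|\leq\tau+\frac{CC_{\tau}}{\log\frac{1}{4\varepsilon}}.
\end{align*}
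Thus $|\{u<\varepsilon\}|\to0$ as $\varepsilon\to0$, uniformly in $u$ and $\mathcal{G}$. Since $w$ is integrable, the same is true of $\mu(\{u<\varepsilon\})$.

\noindent{\bf Step 2.} \emph{Truncation along paraboloids.} For $k>0$ put
\begin{align*}
v=\eta-u/\varepsilon,\qquad g=(v-k)^{+},\qquad E=\{v>k\}.
\end{align*}
The function $g$ vanishes outside $\{\eta\geq k\}$, so it belongs to $W_{0}^{1,p}(B,w)$. Testing \eqref{G} with $g$ gives $\int_{E}\mathcal{G}\cdot\nabla u=\varepsilon\int_{E}\mathcal{G}\cdot\nabla\eta$, and hence
\begin{align*}
\int_{E}|\nabla u|^{p}d\mu\leq2\lambda^{2}\varepsilon\int_{E}|\nabla u|^{p-1}d\mu.
\end{align*}
By H\"older's inequality, $\|\nabla u\|_{L^{p}(E,w)}\leq2\lambda^{2}\varepsilon\mu(E)^{1/p}$ and then $\int_{E}|\nabla u|\,d\mu\leq2\lambda^{2}\varepsilon\mu(E)$. Therefore $\int|\nabla g|\,d\mu\leq C\mu(E)$, and Proposition \ref{Sob} yields
\begin{align*}
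\int g\,d\mu\leq\mu(E)^{1-1/r}\|g\|_{L^{r}(B,w)}\leq C\mu(E)^{1+\delta},\qquad\delta=1-1/r>0.
\end{align*}
As $\{v>0\}\subset\{u<\varepsilon\}$, Lemma \ref{ODE} shows that $v\leq C\mu(\{u<\varepsilon\})^{\delta}$. By Step 1 we can fix $\varepsilon$, depending only on the data, so that $v\leq1/4$. In $B_{1/2}$ we have $\eta\geq3/4$, and therefore $u\geq\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<R\leq1$. If $u$ is not constant in $B_{R}$, the functions
\begin{align*}
\frac{u(R\,\cdot)-\inf_{B_{R}}u}{\osc_{B_{R}}u}\qquad\text{and}\qquad\frac{\sup_{B_{R}}u-u(R\,\cdot)}{\osc_{B_{R}}u}
\end{align*}
are nonnegative and add up to $1$. Proposition \ref{GrowthE} applies to one of them, so $\osc_{B_{R/2}}u\leq(1-c)\osc_{B_{R}}u$. With $2^{-\alpha}=1-c$, it follows that
\begin{align}\label{oscE}
\osc_{B_{R}}u\leq(2R)^{\alpha}\osc_{B}u,\qquad0<R\leq1.
\end{align}
For every $R\in(|x|,1]$, both $u(x)$ and $u(0)$ lie between $\inf_{B_{R}}u$ and $\sup_{B_{R}}u$. Let $R\downarrow|x|$.
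\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $x_{0}\in B_{1/2}$, $R=|x_{0}|/2$ and $0<\rho\leq1/4$. It suffices to show that $\osc_{B_{\rho}(x_{0})}u\leq C\overline{M}\rho^{\alpha}$. If $\rho\geq R$, this follows from \eqref{oscE}, because $B_{\rho}(x_{0})\subset B_{3\rho}$.

Let $\rho<R$. In $B_{R}(x_{0})$ the weight is comparable to $R^{\theta_{2}}$. Hence $u(x_{0}+R\,\cdot)$ solves an equation \eqref{G} with $w=1$ and a larger $\lambda$. Apply \eqref{oscE} to this function and to $u$, with the smaller of the two exponents:
\[
\osc_{B_{\rho}(x_{0})}u\leq C(\rho/R)^{\alpha}\osc_{B_{3R}}u\leq C\overline{M}\rho^{\alpha}.\qedhere
\]
\end{proof}

\section{Regularity in the parabolic case}\label{S4}

We assume \eqref{H1} and \eqref{H2} until the proof of Proposition \ref{CE}. Put $W=w_{1}+w_{2}$ and $d\nu=W\,dxdt$. Condition \eqref{H2} is used only in the following Sobolev inequality.

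\begin{prop}\label{SobP}
There are $r>1$ and $C$, depending only on $n$ and the $\theta_{i}$, such that for $g\in L^{2}(-1,0;W_{0}^{1,2}(B,w_{2}))$,
\begin{align*}
\|g\|_{L^{2r}(Q,\nu)}^{2}\leq C\mathcal{E},\qquad\mathcal{E}:=\sup_{t}\int g^{2}w_{1}\,dx+\int_{Q}|\nabla g|^{2}w_{2}\,dxdt.
\end{align*}
\end{prop}

\begin{proof}
Choose $0<\sigma\leq\min\{1,\theta_{1}+2-\theta_{3},\beta\}$ so that $(\theta_{1}-\sigma,\theta_{2})$ and $(\theta_{3}-\sigma,\theta_{4})$ lie in $\mathcal{I}$. By \eqref{size}, $|x'|^{2-\sigma}W\leq2w_{2}$. Lemma \ref{Hardy}, applied to the weights $|x'|^{-\sigma}w_{i}$, gives
\begin{align*}
\int|x'|^{-\sigma}h^{2}W\leq C\int|\nabla h|^{2}w_{2},\qquad h\in C_{0}^{\infty}(B).
\end{align*}
Next choose $K\geq1$ with $|x'|^{K-1}\leq\min\{w_{1},w_{2}\}$. Then $|\nabla(|x'|^{K}h^{2})|\leq2|h||\nabla h|\sqrt{w_{1}w_{2}}+Kh^{2}w_{1}$, and \eqref{classical} gives
\begin{align*}
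\big\||x'|^{K}h^{2}\big\|_{L^{\chi}(B)}\leq C\|h\|_{L^{2}(B,w_{1})}\|\nabla h\|_{L^{2}(B,w_{2})}+C\|h\|_{L^{2}(B,w_{1})}^{2}.
\end{align*}
Both inequalities extend to $W_{0}^{1,2}(B,w_{2})$ by density, since the first controls the norm of $L^{2}(B,w_{1})$. Take $h=g(\cdot,t)$. The right side of the first has integral in $t$ at most $C\mathcal{E}$. The right side of the second has norm at most $C\mathcal{E}$ in $L^{2}(-1,0)$, and hence in $L^{\chi}(-1,0)$. Apply Lemma \ref{Interp} to $f=g^{2}$.
\end{proof}

The nonlinearity in \eqref{P} plays no role. The function $U=u^{p}$ solves $w_{1}\partial_{t}U=\dv(w_{2}\widetilde{A}\nabla U)$, where $\widetilde{A}=p^{-1}u^{1-p}A$ is uniformly elliptic because $\overline{m}\leq u\leq\overline{M}$. After enlarging $\lambda$, we may therefore study bounded solutions of
\begin{align}\label{L}
\widetilde{w}_{1}\partial_{t}U=\dv(w_{2}\widetilde{A}\nabla U)\qquad\text{in }Q.
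\end{align}
Here $\widetilde{A}(x,t)$ is symmetric with eigenvalues in $[\lambda^{-1},\lambda]$, and $\widetilde{w}_{1}(x)$ is any measurable function between $\lambda^{-1}w_{1}$ and $\lambda w_{1}$. This last freedom is needed only for Theorem \ref{T4}.

We will only rescale cylinders that stay away from $\partial B$, so we may assume $w_{1}\partial_{t}U\in L^{1}(Q)$. Then $U(x,\cdot)$ is absolutely continuous on $[-1,0]$ for almost every $x$. By approximation, for almost every $t$ we may test \eqref{L} with any bounded function in $W_{0}^{1,2}(B,w_{2})$. Let $P$ be the probability measure on $B$ proportional to $\eta^{2}\widetilde{w}_{1}\,dx$.

\begin{prop}\label{GrowthP}
There is $c\in(0,1/2)$, depending only on $n,\lambda$ and the $\theta_{i}$, with the following property. If $U$ solves \eqref{L}, $0\leq U\leq1$ and $P(\{U(\cdot,-1)\geq1/2\})\geq1/2$, then $U\geq c$ in $B_{1/2}\times(-1/4,0)$.
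\end{prop}

\begin{proof}
Let $\varepsilon>0$ be small. The constants below do not depend on $\varepsilon$.

\noindent{\bf Step 1.} \emph{The set $\{U<\varepsilon\}$ is small.} Put $z=\log\frac{2}{U+\varepsilon}$ and $L=\log\frac{2}{\varepsilon}$, so that $0\leq z\leq L$. Testing with $\eta^{2}/(U+\varepsilon)$ gives
\begin{align*}
\frac{d}{dt}\int\eta^{2}z\,\widetilde{w}_{1}+\int\eta^{2}w_{2}\widetilde{A}\nabla z\cdot\nabla z=-2\int\eta w_{2}\widetilde{A}\nabla z\cdot\nabla\eta.
\end{align*}
By hypothesis, $\int z(\cdot,-1)\,dP\leq L/2+\log4$. Young's inequality and integration in time yield
\begin{align}\label{log}
\int z(\cdot,t)\,dP\leq\frac{L}{2}+C\quad\text{for all }t,\qquad\int_{Q}|\eta\nabla z|^{2}w_{2}\,dxdt\leq CL.
\end{align}
For large $L$, Chebyshev's inequality shows that $P(\{z(\cdot,t)\leq3L/4\})\geq1/4$. Since $dP\leq Cw_{1}dx$ and $w_{1}$ is integrable, this set has Lebesgue measure at least some $c_{1}>0$. On $\{U<\varepsilon\}$ we have $z\geq L-\log2\geq7L/8$.

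Apply Lemma \ref{Iso} at each time, with exponent $2$ and weight $w_{2}$; this is allowed because $\theta_{3}<n-1$. Integrating in $t$ and using \eqref{log}, we get
\begin{align*}
c_{1}|\{U<\varepsilon\}|\leq\tau+CC_{\tau}L^{-1/2}\qquad\text{for every }\tau>0.
\end{align*}
Hence $\nu(\{U<\varepsilon\})\to0$ as $\varepsilon\to0$, uniformly in the solution and the coefficients.

\noindent{\bf Step 2.} \emph{Truncation along paraboloids.} For $k>0$ put
\begin{align*}
v=\eta+t-U/\varepsilon,\qquad g=(v-k)^{+},\qquad E=\{v>k\}\subset Q.
\end{align*}
Then $0\leq g\leq1$, and $g$ vanishes near $\partial B$ and at $t=-1$. Testing with $g$ gives
\begin{align*}
\frac12\frac{d}{dt}\int g^{2}\widetilde{w}_{1}+\int w_{2}\widetilde{A}\nabla g\cdot\nabla g=\int g\,\widetilde{w}_{1}+\int w_{2}\widetilde{A}\nabla\eta\cdot\nabla g.
\end{align*}
By Young's inequality and integration in time, $\mathcal{E}\leq C\nu(E)$. Proposition \ref{SobP} then yields
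\begin{align*}
\int_{Q}g\,d\nu\leq\nu(E)^{1-\frac{1}{2r}}\|g\|_{L^{2r}(Q,\nu)}\leq C\nu(E)^{1+\delta},\qquad\delta=\frac{r-1}{2r}>0.
\end{align*}
As $\{v>0\}\subset\{U<\varepsilon\}$, Lemma \ref{ODE} and Step 1 allow us to fix $\varepsilon$ so that $v\leq1/4$. In $B_{1/2}\times(-1/4,0)$ we have $\eta+t\geq1/2$, and therefore $U\geq\varepsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $Q_{R}(x_{0},t_{0})=B_{R}(x_{0})\times(t_{0}-R^{\beta},t_{0})$ and $Q_{R}=Q_{R}(0,0)$, and let $R_{0}=\min\{1/2,4^{-1/\beta}\}$. By the definition of $\beta$, the class \eqref{L} is preserved when $U$ is replaced by $a+bU(Rx,R^{\beta}t)$. Normalize this rescaled function to have infimum $0$ and supremum $1$. Proposition \ref{GrowthP} applies either to it or to $1$ minus it, so $\osc_{Q_{R_{0}R}}U\leq(1-c)\osc_{Q_{R}}U$. Hence, for some $\alpha\in(0,1)$,
\begin{align}\label{oscP}
\osc_{Q_{R}}U\leq CR^{\alpha}\osc_{Q}U,\qquad0<R\leq1.
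\end{align}
Apply this to $U(x,t)=u^{p}(R_{0}x,t_{0}+R_{0}^{\beta}t)$. The oscillations of $u$ and $u^{p}$ are comparable, so
\begin{align}\label{oscu}
\osc_{Q_{R}(0,t_{0})\cap Q}u\leq CR^{\alpha}
\end{align}
for $R\leq R_{0}$. For $R>R_{0}$ the same bound holds because $u$ is bounded. Letting $R\downarrow|x|+|t-t_{0}|^{1/\beta}$ gives \eqref{PE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here \eqref{H1} and \eqref{H2} hold and $\beta\geq2$. Let $(x_{0},t_{0})\in B_{1/2}\times(-1/4,0)$ and $R=|x_{0}|/2$. It suffices to show that $\osc_{Q_{\rho}(x_{0},t_{0})\cap Q}u\leq C\rho^{\alpha}$ for all $\rho>0$. If $\rho\geq R$, this follows from \eqref{oscu}, because $Q_{\rho}(x_{0},t_{0})\subset Q_{3\rho}(0,t_{0})$.

Let $\rho<R$. Since $1\leq|x_{0}/R+x|\leq3$ in $B$, the function $u^{p}(x_{0}+Rx,t_{0}+R^{\beta}t)$ solves an equation \eqref{L} with all $\theta_{i}=0$ and a larger $\lambda$. For that equation the cylinders in \eqref{oscP} have the time exponent $2$, and $(\rho/R)^{\beta}\leq(\rho/R)^{2}$. With the smaller of the two exponents $\alpha$, \eqref{oscP} and \eqref{oscu} give
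\[
\osc_{Q_{\rho}(x_{0},t_{0})}u\leq C(\rho/R)^{\alpha}\osc_{Q_{3R}(0,t_{0})}u\leq C\rho^{\alpha}.\qedhere
\]
\end{proof}

It remains to show that \eqref{H2} cannot be dropped. The example is not used in any of the proofs above.

\begin{proof}[Proof of Proposition \ref{CE}]
{\bf Step 1.} \emph{A family of solutions.} For $0<\tau<1$, let $\psi=\psi_{\tau}$ minimize $\int(w_{2}|\nabla\psi|^{2}+\tau w_{1}\psi^{2})$ over the closed convex set of $\psi\in1+W_{0}^{1,2}(B,w_{2})$ with $0\leq\psi\leq1$. Truncation at $0$ and $1$ does not increase the functional. Hence $\dv(w_{2}\nabla\psi)=\tau w_{1}\psi$ holds against all bounded test functions in $W_{0}^{1,2}(B,w_{2})$, and
\begin{align*}
u=\overline{m}+(\overline{M}-\overline{m})e^{\tau t}\psi(x)
\end{align*}
is a weak solution of \eqref{P}. Comparison with the constant $1$ and Lemma \ref{Hardy} give
\begin{align}\label{toone}
\int(1-\psi_{\tau})^{2}w_{2}\leq C\int|\nabla\psi_{\tau}|^{2}w_{2}\leq C\tau.
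\end{align}

\noindent{\bf Step 2.} \emph{$\psi$ vanishes on the axis.} Fix $\bar{x}=(0',h)$ with $0<h<1/2$. For $0<\gamma<1$, let $\Phi=|x'|^{\gamma}+(x_{n}-h)^{2}$. Since $\theta_{3}\geq\theta_{1}+2$, we have $w_{2}\leq C|x'|^{2}w_{1}$ in $B_{h/2}(\bar{x})$. At points of this ball with $x'\neq0$,
\begin{align*}
\dv(w_{2}\nabla\Phi)&=\gamma\Big(n-3+\gamma+\theta_{3}+\theta_{4}\frac{|x'|^{2}}{|x|^{2}}\Big)|x'|^{\gamma-2}w_{2}+2\Big(1+\theta_{4}\frac{x_{n}(x_{n}-h)}{|x|^{2}}\Big)w_{2}\\
&\leq C(\gamma+|x'|)\,w_{1}\Phi,
\end{align*}
where $C$ depends on $h$ but not on $\gamma$. Choose $\gamma$ and $\rho<h/2$ so small that $C(\gamma+\rho)\leq\tau$.

We have $n-3+\theta_{3}\geq n-1+\theta_{1}>0$. It follows that $\Phi\in W^{1,2}(B_{\rho}(\bar{x}),w_{2})$, and that the flux of $w_{2}\nabla\Phi$ through $\{|x'|=\varepsilon\}\cap B_{\rho}(\bar{x})$, which is $O(\varepsilon^{n-3+\theta_{3}+\gamma})$, tends to zero. So $\dv(w_{2}\nabla\Phi)\leq\tau w_{1}\Phi$ weakly in $B_{\rho}(\bar{x})$.

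Take $N$ so large that $N\Phi>1$ near $\partial B_{\rho}(\bar{x})$. Testing the relations for $\psi$ and $N\Phi$ with $\varphi=(\psi-N\Phi)^{+}$ and subtracting, we get
\begin{align*}
\int_{B_{\rho}(\bar{x})}(w_{2}|\nabla\varphi|^{2}+\tau w_{1}\varphi^{2})\leq0.
\end{align*}
Thus $\psi\leq N\Phi$ near $\bar{x}$. As $h$ is arbitrary, $\inf_{B_{R}}\psi=0$ for every $R\in(0,1)$.

\noindent{\bf Step 3.} Suppose that \eqref{PE} held with constants independent of $\tau$. By Step 2, we would have $\sup_{B_{R}}\psi_{\tau}=\osc_{B_{R}}\psi_{\tau}\leq C'R^{\alpha}$ for small $R$, with $C'$ independent of $\tau$. Fix $R$ with $C'R^{\alpha}\leq1/2$ and let $\tau\to0$. This contradicts \eqref{toone}.
\end{proof}

\begin{remark}
The parabolic norm displayed in \cite{MZ} has no weight on the derivatives. We have read it with the weight $w_{2}$ on $\nabla u$, as the energy estimates there require. For the exponents of that paper, the example also satisfies the literal definition. Indeed, $\theta_{3}<0$ and $\theta_{3}+\theta_{4}=2$ give $w_{2}\geq|x|^{2}$. Testing with $\psi\zeta^{2}$, for a cut-off $\zeta$ at scale $R$, then gives $\int_{B_{2R}\setminus B_{R}}|\nabla\psi|^{2}dx\leq CR^{n-2}$ for small $R$. Since $n\geq3$, summing over dyadic $R$ shows that $\nabla\psi\in L^{2}(B)$.
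\end{remark}

\begin{thebibliography}{99}

\bibitem{CCV} L. Caffarelli, C.H. Chan and A. Vasseur, Regularity theory for parabolic nonlinear integral operators. J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

\bibitem{FKS} E.B. Fabes, C.E. Kenig and R.P. Serapioni, The local regularity of solutions of degenerate elliptic equations. Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{GI} J. Guerand and C. Imbert, Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations. arXiv:2102.04105.

\bibitem{GW} C.E. Guti\'errez and R.L. Wheeden, Harnack's inequality for degenerate parabolic equations. Comm. Partial Differential Equations 16 (1991), 745--770.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, Nonlinear potential theory of degenerate elliptic equations. Dover, Mineola, NY, 2006.

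\bibitem{K} S.N. Kruzhkov, A priori bounds and some properties of solutions of elliptic and parabolic equations. Mat. Sb. (N.S.) 65 (1964), 522--570.

\bibitem{LU} O.A. Ladyzhenskaya and N.N. Ural'tseva, Linear and quasilinear elliptic equations. Academic Press, New York, 1968.

\bibitem{LY} Y.Y. Li and X. Yan, Anisotropic Caffarelli--Kohn--Nirenberg type inequalities. Adv. Math. 419 (2023), 108958.

\bibitem{MZ} C.X. Miao and Z.W. Zhao, Local regularity for nonlinear elliptic and parabolic equations with anisotropic weights. arXiv:2210.10006. Statement numbers refer to the arXiv text.

\bibitem{MZ2} C.X. Miao and Z.W. Zhao, On a class of anisotropic Muckenhoupt weights and their applications to $p$-Laplace equations. arXiv:2310.01359.

\bibitem{MZ3} C.X. Miao and Z.W. Zhao, Local behavior for solutions to anisotropic weighted quasilinear degenerate parabolic equations. arXiv:2310.20622.

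\bibitem{M60} J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations. Comm. Pure Appl. Math. 13 (1960), 457--468.

\bibitem{M64} J. Moser, A Harnack inequality for parabolic differential equations. Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{TTV} S. Terracini, G. Tortone and S. Vita, A priori H\"older estimates for equations degenerating on nodal sets. arXiv:2507.18991.

\bibitem{T} P. Tilli, Remarks on the H\"older continuity of solutions to elliptic equations in divergence form. Calc. Var. Partial Differential Equations 25 (2006), 395--401.

\end{thebibliography}

\end{document}
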